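\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fr}{\mathrm{F}}
\newcommand{\kF}{\kappa_{\fr}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Solve}{\textsc{Solve}}
\DeclareMathOperator{\SQ}{SQ}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\title{An optimal quantum-inspired algorithm for linear regression}
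\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the classical complexity of low-rank and ridge regression with sample and query access to the input matrix $A$.

Let $x^*$ minimize $\|Ax-b\|^2+\lambda\|x\|^2$, let $\sigma$ be the least non-zero singular value of $A$, and put $K=\max\{1,\frac{\|A\|_\fr^2}{\sigma^2+\lambda}\}$ and $\tau=\frac{\|Ax^*-b\|^2}{(\sigma^2+\lambda)\|x^*\|^2}$.
We obtain sample and query access to an $x$ with $\|x-x^*\|\le\eps\|x^*\|$ in $\Ot(K^2(1+\tau)/\eps^2)$ time, and prove that $\Omega(K^2(1+\tau)/\eps^2)$ queries are necessary even to output one entry of such an $x$.
For consistent linear systems, with $\kF=\|A\|_\fr/\sigma$ and $\kappa=\|A\|/\sigma$, our running time is $\Ot(\kF^4/\eps^2)$. Gily\'en, Song, and Tang obtained $\Ot(\kF^6\kappa^2/\eps^4)$, and the best later bound is $\Ot(\kF^4\kappa^2/\eps^2)$.
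For these systems we also sample from the solution, to total variation error $\eps$, in expected time $\kF^4\operatorname{polylog}(\kF/\eps)$. This is the fourth power of the quantum running time, with no exponential loss in the precision.
\end{abstract}

\section{Introduction}

How much faster can a quantum computer fit a linear model to classical data?
Suppose that $A\in\C^{m\times n}$ is held in a QRAM data structure and that $b$ lies in its range. Write $\sigma$ for the least non-zero singular value of $A$, and let $\kappa=\|A\|/\sigma$ and $\kF=\|A\|_\fr/\sigma$.
Descendants of the Harrow--Hassidim--Lloyd algorithm \cite{hhl} prepare a state $\eps$-close to $|A^+b\rangle$ in time $\kF$, up to factors polylogarithmic in $\kF$, $1/\eps$, and the dimension \cite{cgj}.
Following Tang \cite{tang}, ``quantum-inspired'' classical algorithms have used the same data structure to sample from an approximate solution with a polynomial slowdown \cite{chia}.
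Gily\'en, Song, and Tang \cite{gst} bounded this slowdown by a twelfth power. They describe an approximate solution in $\Ot(\kF^6\kappa^2/\eps^4)$ time and sample from it in $\Ot(\kF^6\kappa^6/\eps^4)$ time. Their theorem also covers inconsistent and regularized problems.

For consistent systems, the time to find a description has since been lowered to $\Ot(\kF^4\kappa^2/\eps^2)$ \cite{sm,chen}.
Chakrabarti, Herman, Kim, and Ozgul \cite{chko} recently showed that the power $\kF^4$ is necessary when $\kappa$ and $\eps$ are constants.
Three questions remain. Are the extra factors of $\kappa$ needed? What is the right dependence on the error and on the residual $Ax^*-b$? And can a classical sampler depend only logarithmically on $1/\eps$, as asked in \cite[Section~1.6]{chia}?

We settle the first two for the whole problem of \cite{gst}, with an algorithm and a lower bound that agree up to logarithmic factors. We answer the third for consistent systems: such a sampler exists in expected time, and does not exist in worst-case time.

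\subsection{Our model}

We use the access model of \cite{gst}. For $v\ne0$, let $\cD_v$ be the distribution $\cD_v(j)=|v_j|^2/\|v\|^2$.

\begin{definition}[Access to a vector]
$\Q(v)$ returns $v_j$ on input $j$. In addition to this, $\SQ(v)$ returns independent samples from $\cD_v$ and the norm $\|v\|$. We write $\mathcal T(v)$ for the largest expected time of these operations. For output vectors, the norm need only be correct to within $10\%$ with probability $0.99$.
\end{definition}

\begin{definition}[Access to a matrix]
$\SQ(A)$ consists of $\SQ$ access to every row $A_{i,*}$ and to the vector of row norms.
\end{definition}

Operations on the input and arithmetic operations have unit cost. Our algorithms need neither the column norms of $A$ nor samples from $b$.

\paragraph{Notations.}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\fr$ for the Frobenius norm, and $\|w\|_M^2=w^\dagger Mw$. The range of $A^\dagger$ is $\cR$. The letter $C$ denotes a sufficiently large absolute constant. The notation $\Ot$ hides factors polylogarithmic in the parameters $K$ and $1+\tau$ defined below and in inverse accuracies and failure probabilities. It hides no dependence on $m$ or $n$.

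\subsection{Our results}

\begin{problem}[Regression with regularization]
Given $\SQ(A)$, $\Q(b)$, and $\lambda\ge0$, approximate $x^*:=(A^\dagger A+\lambda I)^+A^\dagger b$, which we assume is non-zero.
We are also given a number $\sigma\ge0$ that is at most the least non-zero singular value of $A$, with $\sigma^2+\lambda>0$, and a bound $\tau$ on the relative residual. Our parameters are
\[
K:=\max\Big\{1,\frac{\|A\|_\fr^2}{\sigma^2+\lambda}\Big\},\qquad
\tau\ge\frac{\|Ax^*-b\|^2}{(\sigma^2+\lambda)\|x^*\|^2}.
\]
\end{problem}

One can always take $\tau=\bar\tau:=\frac{\|b\|^2}{(\sigma^2+\lambda)\|x^*\|^2}$, and \cite{gst} assumes that a bound on $\bar\tau$ is known.
We call the problem \emph{consistent} if $\lambda=0$ and $Ax^*=b$. Then $K=\kF^2$ and we take $\tau=0$.

\begin{definition}[Sparse description]
A $k$-sparse description of $x$ is a vector $v$ with at most $k$ non-zero entries such that $x=A^\dagger v$. Its \emph{weight} is $\sum_i|v_i|\,\|A_{i,*}\|$. We write $\wt(x)$ when the description is understood.
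\end{definition}

Algorithm~\ref{alg:main} is our main algorithm. Its subroutine $\Solve$, given in Section~\ref{sec:solve}, returns an approximate solution and an approximate residual for a problem with few rows.

\begin{algorithm}[ht]
\caption{Quantum-inspired regression via repeated halving}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $\SQ(A)$, $\Q(b)$, $\lambda$, $\tau$, $\eps$, scaled so that $\sigma^2+\lambda=1$.
\State Let $L\ge0$ be the least integer with $2^L\ge\tau/\eps^2$. Set
\[
\delta=\frac1{100(L+1)},\qquad
s_\ell=2^\ell\Big\lceil\frac{CK}{\delta}\log\frac{2K}{\delta}\Big\rceil,\qquad
\eta_\ell=\frac{2^{\ell/2}\eps\sqrt\delta}{12(L+1)\sqrt{1+\tau}}.
\]
\State Draw $s_L$ independent indices $i$ with probabilities $p_i=\|A_{i,*}\|^2/\|A\|_\fr^2$. Stack the rows $(A_{i,*},b_i)/\sqrt{s_Lp_i}$ to form $(B_L,\beta_L)$, which is stored implicitly.
\For{$\ell=L,L-1,\dots,1$}
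\State $(\hat x_\ell,\hat\rho_\ell)\gets\Solve(B_\ell,\beta_\ell,0,\eta_\ell)$.\label{line:first}
\State Group the rows of $(B_\ell,\beta_\ell)$ into consecutive pairs. Keep one row of each pair, chosen by a fresh fair coin, and multiply it by $\sqrt2$. This gives $(B_{\ell-1},\beta_{\ell-1})$.
\State Let $D_\ell$ be diagonal, with $-1$ on the kept rows and $+1$ on the others.
\State $(\hat z_\ell,\,\cdot\,)\gets\Solve(B_{\ell-1},0,B_\ell^\dagger D_\ell\hat\rho_\ell,\eta_\ell)$.\label{line:second}
\EndFor
\State $(\hat x_0,\hat\rho_0)\gets\Solve(B_0,\beta_0,0,\eta_0)$.\label{line:last}
\Statex \textbf{Output:} the description of $x=\hat x_0+\hat z_1+\dots+\hat z_L$. Sample from $x$ using Lemma~\ref{lem:tree}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main result]\label{thm:main}
Let $\lambda\ge0$ and $\eps\in(0,\frac12]$. Algorithm~\ref{alg:main} runs in time
\[
\Ot\Big(\frac{K^2(1+\tau)}{\eps^2}\Big)
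\]
and outputs an $\Ot(K(1+\tau/\eps^2))$-sparse description of a vector $x$. With probability at least $0.9$, we have $\|x-x^*\|\le\eps\|x^*\|$, and the description gives $\SQ(x)$ with $\mathcal T(x)=\Ot(K(1+\tau/\eps^2))$.
\end{theorem}

The running time is optimal in $K$, $\tau$, and $\eps$ simultaneously. In the next statement, an algorithm \emph{computes entries of $x$} if it outputs $x_j$ when asked for $j$. Here $x$ may depend on the input and on the random choices, but not on $j$.

\begin{theorem}[Lower bound]\label{thm:lower}
There is a constant $\eps_0>0$ such that the following holds for all $K\ge32$, $\tau\ge0$, and $\eps\in(0,\eps_0]$.
Suppose an algorithm outputs a description of $x$, or computes entries of $x$, with at most $q$ queries in total per run. Suppose that $\|x-x^*\|\le\eps\|x^*\|$ with probability at least $0.9$ on every instance with $\lambda=0$ and parameters at most $K$ and $\tau$. Then
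\[
q=\Omega\Big(\frac{K^2(1+\tau)}{\eps^2}\Big).
\]
This remains true if $\SQ(A^\dagger)$ and $\SQ(b)$ are provided, and if $\kappa$ is prescribed, up to a constant factor, to be any value in $[1,\sqrt K]$.
\end{theorem}

A sample, unlike an entry, need not cost a power of $1/\eps$.

\begin{theorem}[High-precision sampling]\label{thm:sample}
For a consistent problem and $\eps\in(0,\frac12]$, we can output an index whose distribution is within total variation distance $\eps$ of $\cD_{x^*}$, in expected time $\Oh(\kF^4\operatorname{polylog}(\kF/\eps))$ and worst-case time $\Ot(\kF^4/\eps)$.
\end{theorem}

The power $\kF^4$ here is optimal by \cite{chko}. Proposition~\ref{prop:necessary} shows that, in this model, polylogarithmic dependence on $1/\eps$ is impossible both for worst-case time and for inconsistent systems.

\paragraph{Challenges.}
The natural approach is to sample rows, then sample columns, and solve what is left. It meets four obstacles.
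\begin{itemize}
\item The error of a sampled matrix product must not be multiplied by $\|A\|$, or factors of $\kappa$ appear. We use proximal steps, for which an exact identity, \eqref{eq:identity}, shows that no such amplification occurs.
\item When $\tau>0$, the sketch has about $K\tau/\eps^2$ rows and $K/\eps^2$ columns, so we cannot afford to read it. We write the solution as a telescoping sum over nested row samples. Terms that involve many rows are small, and so they need few columns.
\item Standard rejection sampling from $A^\dagger v$ reads every row in the description for each proposal. We reject in stages, so that a typical proposal costs only logarithmic time.
\item Theorem~\ref{thm:sample} must accept an index $j$ with probability proportional to $|x_j^*|^2$, although computing $x^*_j$ accurately is expensive. We build unbiased, concentrated estimates of $x_j^*$ and request accuracy $\eta$ only with probability about $\eta^2$.
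\end{itemize}

\subsection{Discussion}

\paragraph{Comparisons to prior work.}
For the general problem, the algorithm of \cite{gst} takes $\Ot\big(K^3(\frac{\|A\|^2}{\sigma^2+\lambda}+\bar\tau)/\eps^4\big)$ time and requires $\lambda=\Oh(\|A\|_\fr\|A\|)$. Theorem~\ref{thm:main} saves at least a factor of $K/\eps^2$, up to logarithms, replaces $\|b\|$ by the norm of the residual, and allows every $\lambda$.
Chepurko, Clarkson, Horesh, Lin, and Woodruff \cite{cchlw} obtain a bound of the form $\kF^4\operatorname{poly}(\kappa)/\eps^4$.
Bakshi and Tang \cite{bt} treat general singular value transformations. For regression their bound has the form $\kF^4\operatorname{poly}(\kappa)/\eps^2$, after a preprocessing step that takes linear time or time proportional to $\eps^{-4}$.

The sharpest earlier bounds are for consistent systems. Up to logarithms, they compare as follows.\footnote{Chen et al.\ \cite{chen} question parts of the analysis in \cite{sm}. The preprint \cite{zl} states a bound of $\Ot(\kF^4/(\kappa\eps^2)+\kF^2\kappa^3)$. For $\kappa=\Theta(\kF)$ and $\eps=\Theta(1/\kF)$ this is incompatible with Theorem~\ref{thm:lower}, so we omit it from the table.}
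\begin{center}
\begin{tabular}{lcc}
 & description & each sample from it\\\hline
Gily\'en, Song, and Tang \cite{gst} & $\kF^6\kappa^2/\eps^4$ & $\kF^6\kappa^6/\eps^4$\\
Shao and Montanaro \cite{sm}, 2023 revision & $\kF^4\kappa^2/\eps^2$ & $\kF^4\kappa^2$\\
Chen et al.\ \cite{chen} & $\kF^4\kappa^2/\eps^2$ & $\kF^4\kappa^6$\\
Theorem~\ref{thm:main} & $\kF^4/\eps^2$ & $\kF^2$
\end{tabular}
\end{center}

\paragraph{Comparison to \cite{chko}.}
Improving a quadratic bound of Mande and Shao \cite{ms}, Chakrabarti et al.\ prove that one sample needs $\Omega(\kF^4/\log\kF)$ queries at constant $\kappa$ and $\eps$. Theorem~\ref{thm:lower} concerns entries and descriptions, so neither result implies the other. Our hard instances share two features with theirs: a block of hidden signs of fixed magnitude, and a Hadamard matrix that spreads these signs over the output. The dependence on $\eps$ and $\tau$ is the new part of our bound.

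\paragraph{Origins of the techniques.}
Sampling rows and then columns goes back to Frieze, Kannan, and Vempala \cite{fkv}, and \cite{cchlw} solves the resulting sketch iteratively. Our telescoping sum is a form of multilevel Monte Carlo \cite{giles}, which Haas, Giles, and Nakatsukasa \cite{hgn} have studied for sketched least squares. Repeated halving of rows appears in \cite{clmmps}. Lemma~\ref{lem:tree} refines Tang's rejection sampler \cite{tang} in the spirit of delayed acceptance \cite{cf}. Section~\ref{sec:precision} uses multiple importance sampling \cite{vg} and an approximate Bernoulli factory \cite{ko} with a randomly chosen level, as in \cite{rg}.

\paragraph{Outlook.}
We have not optimized logarithmic factors. We also do not determine the cost of a single sample for inconsistent or regularized problems. In particular, we leave open whether Theorem~\ref{thm:sample} extends to them under stronger access, such as $\SQ(b)$ together with $\SQ(A^\dagger)$.

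\section{Proofs}

Dividing $A$ and $b$ by $\sqrt{\sigma^2+\lambda}$, and $\lambda$ by $\sigma^2+\lambda$, changes none of $x^*$, $K$, and $\tau$. So, except in Section~\ref{sec:lower}, we assume
\[
0\le\lambda\le1,\qquad A^\dagger A+\lambda I\succeq I\ \text{ on }\cR,\qquad\|A\|_\fr^2\le K,\qquad\|b-Ax^*\|^2\le\tau\|x^*\|^2.
\]

An \emph{$s$-row sampler} for a matrix $N$ is a matrix $S$ with $s$ independent rows, each equal to $e_i^\dagger/\sqrt{sp_i}$ with probability $p_i=\|N_{i,*}\|^2/\|N\|_\fr^2$. Every row of $SN$ has squared norm $\|N\|_\fr^2/s$. We need two standard facts, which we prove in Appendix~\ref{app}.

\begin{lemma}\label{lem:sketch}
Let $S$ be an $s$-row sampler for $N$, where $\|N\|_\fr^2\le K$.
\begin{enumerate}
\item[(a)] For fixed $y$, we have $\E\|Sy\|^2\le\|y\|^2$ and $\E\|N^\dagger S^\dagger Sy-N^\dagger y\|^2\le K\|y\|^2/s$.
\item[(b)] Let $\alpha\ge0$, and suppose $H:=N^\dagger N+\alpha I\succeq I$ on a subspace containing the range of $N^\dagger$. If $s\ge CK\log(2K/\delta)$, then with probability at least $1-\delta$, on that subspace, $\frac12H\preceq N^\dagger S^\dagger SN+\alpha I\preceq\frac32H$.
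\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cd}
Let $W\in\C^{s\times c}$ be given explicitly, with $\|W\|_\fr^2\le s$, and let $M=WW^\dagger+I$. For $\gamma,\delta\in(0,1)$, we can draw a linear map $P$, applicable to any vector in $\Oh(sc\log\frac{2s}{\gamma\delta})$ time, such that $\|M^{1/2}PM^{1/2}-I\|\le\gamma$ with probability at least $1-\delta$.
\end{lemma}

Call $B=SA$ a \emph{sketch} if $S$ is an outcome of an $s$-row sampler for $A$ with $s\ge K$. Call it \emph{good} if $B^\dagger B+\lambda I\succeq\frac12I$ on $\cR$. Inverses of this matrix are always taken on $\cR$. For $u\in\C^s$, the vector $B^\dagger u$ has the $s$-sparse description $S^\dagger u$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:weight}
\wt(B^\dagger u)\le\sqrt K\,\|u\|.
\end{equation}
Sampling from a uniformly random row of $B$ returns $j$ with probability $q_j:=\|B_{*,j}\|^2/\|B\|_\fr^2$, and we can compute $q_j$ in $\Oh(s)$ time. So in $\Oh(sc)$ time we can draw a $c$-row sampler $R$ for $B^\dagger$ and write down $W=BR^\dagger$, which has $\|W\|_\fr^2\le K$. Put $G=BB^\dagger$ and $M=WW^\dagger+I$. If $c\ge CK\log(2K/\delta)$, Lemma~\ref{lem:sketch}(b) gives, with probability at least $1-\delta$,
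\begin{equation}\label{eq:spectral}
\tfrac12(G+I)\preceq M\preceq\tfrac32(G+I).
\end{equation}

Sections~\ref{sec:solve} and~\ref{sec:tree} solve problems with few rows and sample from descriptions. Sections~\ref{sec:main}--\ref{sec:lower} prove the three theorems.

\subsection{Error analysis for problems with few rows}\label{sec:solve}

The procedure $\Solve(B,\beta,g,\eta)$ takes a sketch $B$ with $s$ rows, a vector $\beta\in\C^s$, an $\Oh(s)$-sparse description of a vector $g$, and $\eta\in(0,1]$. It also uses a failure probability $\delta\in(0,1)$. Set
\[
\theta=1-\lambda,\qquad T=1+\lceil\log_{3/2}(2/\eta)\rceil,\qquad\delta'=\frac{\delta}{3T},\qquad c=\Big\lceil\frac{CK\log(2K/\delta')}{\eta^2\delta'}\Big\rceil.
\]
Start from $z^{(0)}=0$. For $t=0,\dots,T-1$, draw a fresh $c$-row sampler $R$ for $B^\dagger$ and form $W=BR^\dagger$. Draw $P$ from Lemma~\ref{lem:cd} with $\gamma=\eta\delta/C$ and failure probability $\delta'$, and compute
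\begin{equation}\label{eq:step}
y=\theta z^{(t)}+g,\qquad w^{(t)}=P(\beta-WRy),\qquad z^{(t+1)}=y+B^\dagger w^{(t)}.
\end{equation}
Return $\hat z=z^{(T)}$, as a description, and $\hat\rho=w^{(T-1)}$.

\begin{proposition}\label{prop:solve}
$\Solve$ runs in $\Ot(sK/(\eta^2\delta))$ time, and its description of $\hat z$ uses only rows that occur in $B$ or in $g$. Suppose that $B$ is good, and let
\[
z=(B^\dagger B+\lambda I)^{-1}(B^\dagger\beta+g),\qquad\rho=\beta-Bz.
\]
Let $\zeta$ be any number with $\|z\|\le\zeta$ and $\|\rho\|+\|g\|\le\zeta/\delta$. Then, with probability at least $1-\delta$,
\[
\|\hat z-z\|\le\eta\zeta,\qquad\|\hat\rho-\rho\|\le\eta\zeta,\qquad\wt(\hat z)\le T\big(\wt(g)+\sqrt K(\|\rho\|+\zeta)\big).
\]
\end{proposition}

\begin{proof}
Every iterate is a multiple of $g$ plus a vector $B^\dagger u$. So it lies in $\cR$, and each of the $c$ entries of $Ry$ costs $\Oh(s)$. A step therefore takes $\Ot(sc)$ time.

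Let $\Delta_t=\|z^{(t)}-z\|$, so that $\Delta_0\le\zeta$. Condition on the first $t$ steps and assume $\Delta_t\le\zeta$. We compare \eqref{eq:step} with the exact proximal step
\[
p=(B^\dagger B+I)^{-1}(B^\dagger\beta+y),\qquad w=\beta-Bp,
\]
which satisfies $p=y+B^\dagger w$. Since $(B^\dagger B+I)z=B^\dagger\beta+g+\theta z$,
\[
p-z=\theta(B^\dagger B+I)^{-1}(z^{(t)}-z),\qquad w-\rho=-B(p-z).
\]
On $\cR$ we have $B^\dagger B+I\succeq(\frac12+\theta)I$, and always $\|B(B^\dagger B+I)^{-1}\|\le\frac12$. Hence
\begin{equation}\label{eq:contract}
\|p-z\|\le\tfrac23\Delta_t,\qquad\|w-\rho\|\le\tfrac12\Delta_t.
\end{equation}

Now let $\hat w=M^{-1}(\beta-WRy)$. Using $W^\dagger w=RB^\dagger w$, we find
\begin{equation}\label{eq:identity}
M(\hat w-w)=\beta-w-WR(y+B^\dagger w)=Bp-BR^\dagger Rp.
\end{equation}
The vector $p$ does not depend on $R$, and $\|p\|\le2\zeta$. So, except with probability $3\delta'$, three things hold: the right side of \eqref{eq:identity} has norm at most $\eta\zeta/20$, by Lemma~\ref{lem:sketch}(a) and Markov's inequality; \eqref{eq:spectral} holds; and $P$ meets its guarantee.

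Since $M\succeq I$, we get $\|\hat w-w\|_M\le\eta\zeta/20$. Also $\|w\|_{G+I}\le\|w\|+\|p-y\|\le\|\rho\|+\|g\|+5\zeta$, so $\|\hat w\|_M=\Oh(\zeta/\delta)$. It follows that $\|w^{(t)}-\hat w\|_M\le\gamma\|\hat w\|_M\le\eta\zeta/20$. By \eqref{eq:spectral},
\[
\|w^{(t)}-w\|^2+\|z^{(t+1)}-p\|^2=\|w^{(t)}-w\|_{G+I}^2\le2(\eta\zeta/10)^2\le(\eta\zeta/6)^2.
\]
Together with \eqref{eq:contract}, this gives
\[
\Delta_{t+1}\le\tfrac23\Delta_t+\eta\zeta/6\le\zeta,\qquad\|w^{(t)}-\rho\|\le\tfrac12\Delta_t+\eta\zeta/6.
\]
With probability at least $1-\delta$ this holds at every step. Then $\Delta_t\le((2/3)^t+\eta/2)\zeta$, so $\Delta_{T-1},\Delta_T\le\eta\zeta$, and both error bounds follow. The weight bound follows from \eqref{eq:weight}, \eqref{eq:step}, and $\|w^{(t)}\|\le\|\rho\|+\zeta$.
\end{proof}

\subsection{Time complexity of sampling from a description}\label{sec:tree}

The sampler of \cite{tang} costs the product of the sparsity and a cancellation factor. The next lemma replaces this product by a sum.

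\begin{lemma}\label{lem:tree}
Suppose we have $\SQ(A)$ and a $k$-sparse description of $x$ of weight $\omega>0$. After a randomized setup taking $\Oh(k)$ time, we can run independent \emph{trials}. A trial outputs $j$ with probability exactly $|x_j|^2/Z$, and otherwise fails. The number $Z\in[\|x\|^2,4\omega^2]$ is known and does not depend on the randomness of the setup. Averaged over the setup, the expected time of a trial is $\Oh(\log(2k)+k\|x\|^2/Z)$.

Consequently, if $x\neq0$, we have $\SQ(x)$ with $\mathcal T(x)=\Oh\big(k+\frac{\omega^2}{\|x\|^2}\log(2k)\big)$.
\end{lemma}

\begin{proof}
Split each non-zero term $v_i(A_{i,*})^\dagger$ into $\lceil k|v_i|\|A_{i,*}\|/\omega\rceil$ equal pieces. There are at most $2k$ pieces, each of norm at most $\omega/k$. Padding with zeros, write $x=\sum_{a=1}^{k'}y_a$ with $k'=2^h\in[2k,4k)$. Put $\Sigma=\sum_a\|y_a\|^2\le\omega^2/k$ and $Z=k'\Sigma$. Then $\|x\|^2\le Z\le4\omega^2$.

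The setup places the pieces on the leaves of a complete binary tree in uniformly random order. For a node $u$, let $x^u$ be the sum of the pieces below it. A trial picks a leaf $a$ with probability $\|y_a\|^2/\Sigma$, draws $j\sim\cD_{y_a}$, and climbs toward the root. On reaching a node $u$ with children $u',u''$, it computes $x_j^{u'}$ and $x_j^{u''}$ and survives with probability
\[
\frac{|x_j^{u'}+x_j^{u''}|^2}{2(|x_j^{u'}|^2+|x_j^{u''}|^2)}\le1.
\]
By induction, the probability of surviving a node $u$ of height $t$ while holding the index $j$ is $|x_j^u|^2/(2^t\Sigma)$. At the root this is $|x_j|^2/Z$.

Moving up from height $t$ costs $\Oh(2^t)$. For a fixed order, the expected cost of that move is therefore $\Oh(\sum_u\|x^u\|^2/\Sigma)$, where $u$ ranges over the nodes of height $t$. Two given pieces lie below the same such node with probability $\frac{2^t-1}{k'-1}$, so
\[
\E\sum_u\|x^u\|^2=\Sigma+\frac{2^t-1}{k'-1}\big(\|x\|^2-\Sigma\big)\le\Sigma+\frac{2^t}{k'}\|x\|^2.
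\]
Summing over $t<h$ gives the cost of a trial.

To sample from $\cD_x$, repeat trials until one succeeds. The success probability is $\|x\|^2/Z$ for every order, so Wald's identity gives the stated time. Counting the trials needed for $C$ successes estimates $\|x\|^2/Z$, and hence the norm. An entry of $x$ costs $\Oh(k)$.
\end{proof}

\subsection{Extending to many rows: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Use the notation of Algorithm~\ref{alg:main}, and note that $s_0\ge16K/\delta$ and $\eta_\ell\le1$ for all $\ell\le L$. Put $r=b-Ax^*$ and $\zeta=\sqrt{1+\tau}\,\|x^*\|$, so that $\|x^*\|,\|r\|\le\zeta$.

\paragraph{The exact solutions.}
For each $\ell$ we have $(B_\ell,\beta_\ell)=(S_\ell A,S_\ell b)$, where $S_\ell$ is distributed as an $s_\ell$-row sampler for $A$. Let $d_\ell=A^\dagger S_\ell^\dagger S_\ell r-A^\dagger r$. By Lemma~\ref{lem:sketch} and Markov's inequality, each of the following fails with probability at most $\delta$:
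\begin{equation}\label{eq:events}
B_\ell\text{ is good},\qquad\|d_\ell\|\le2^{-\ell/2}\|r\|/4,\qquad\|S_\ell r\|\le\|r\|/\sqrt\delta.
\end{equation}
Define $H_\ell=B_\ell^\dagger B_\ell+\lambda I$, $x_\ell=H_\ell^+B_\ell^\dagger\beta_\ell$, and $\rho_\ell=\beta_\ell-B_\ell x_\ell$. If $B_\ell$ is good, then for all $d\in\cR$,
\begin{equation}\label{eq:inverse}
\|H_\ell^{-1}d\|\le2\|d\|,\qquad\|B_\ell H_\ell^{-1}d\|\le\sqrt2\,\|d\|.
\end{equation}
Since $A^\dagger r=\lambda x^*$, we have $H_\ell(x_\ell-x^*)=d_\ell$. Also $\rho_\ell=S_\ell r-B_\ell(x_\ell-x^*)$. So \eqref{eq:events}, \eqref{eq:inverse}, and $2^L\ge\tau/\eps^2$ imply
\begin{equation}\label{eq:exact}
\|x_\ell\|\le2\zeta,\qquad\|\rho_\ell\|\le2\zeta/\sqrt\delta,\qquad\|x_L-x^*\|\le\eps\|x^*\|/2.
\end{equation}

\paragraph{One halving.}
The matrix $I-D_\ell$ equals $2$ on the kept rows and $0$ on the others. Using this and $B_\ell^\dagger\rho_\ell=\lambda x_\ell$, we get
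\begin{equation}\label{eq:halving}
H_{\ell-1}(x_\ell-x_{\ell-1})=\lambda x_\ell-B_\ell^\dagger(I-D_\ell)\rho_\ell=B_\ell^\dagger D_\ell\rho_\ell.
\end{equation}
Let $u$ be a vector fixed before the coins of level $\ell$ are tossed. Then $B_\ell^\dagger D_\ell u$ is a sum of independent mean-zero terms, one for each pair. The rows of $B_\ell$ have squared norm at most $K/s_\ell$, so $\E\|B_\ell^\dagger D_\ell u\|^2\le2K\|u\|^2/s_\ell$. Both $\hat\rho_\ell$ and $\rho_\ell$ are fixed before these coins. Hence, except with probability $2\delta$,
\begin{equation}\label{eq:signs}
\|B_\ell^\dagger D_\ell u\|\le2^{-\ell/2}\|u\|/2\qquad\text{for }u=\hat\rho_\ell\text{ and for }u=\hat\rho_\ell-\rho_\ell.
\end{equation}

\paragraph{The calls to \Solve.}
By \eqref{eq:exact}, Proposition~\ref{prop:solve} applies to lines~\ref{line:first} and~\ref{line:last} with scale $2\zeta$. When these calls succeed,
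\[
\|\hat x_0-x_0\|\le2\eta_0\zeta,\qquad\|\hat\rho_\ell-\rho_\ell\|\le2\eta_\ell\zeta,\qquad\|\hat\rho_\ell\|\le4\zeta/\sqrt\delta.
\]
Put $g_\ell=B_\ell^\dagger D_\ell\hat\rho_\ell$ and $z_\ell=H_{\ell-1}^{-1}g_\ell$. Since $\eta_\ell=2^{\ell/2}\eta_0$, equations \eqref{eq:inverse}, \eqref{eq:halving}, and \eqref{eq:signs} give
\[
\|z_\ell-(x_\ell-x_{\ell-1})\|\le2\eta_0\zeta.
\]
Let $\zeta_\ell=4\cdot2^{-\ell/2}\zeta/\sqrt\delta$. By \eqref{eq:signs}, $\|g_\ell\|\le\zeta_\ell/2$. By \eqref{eq:inverse}, $\|z_\ell\|\le\zeta_\ell$ and $\|B_{\ell-1}z_\ell\|+\|g_\ell\|\le2\zeta_\ell$. So Proposition~\ref{prop:solve} applies to line~\ref{line:second} with scale $\zeta_\ell$, and on success
\[
\|\hat z_\ell-z_\ell\|\le\eta_\ell\zeta_\ell=4\eta_0\zeta/\sqrt\delta.
\]
We have excluded at most seven events per level, each of probability at most $\delta$. So, with probability at least $0.93$,
\[
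\|x-x_L\|\le6(L+1)\eta_0\zeta/\sqrt\delta=\eps\|x^*\|/2.
\]
With \eqref{eq:exact}, this proves $\|x-x^*\|\le\eps\|x^*\|$.

\paragraph{Running time.}
There are $2L+1$ calls. The ratio $s_\ell/\eta_\ell^2$ does not depend on $\ell$, so each call costs $\Ot(s_0K/\eta_0^2)=\Ot(K^2(1+\tau)/\eps^2)$. Here we used that $1/\delta$ is logarithmic.

The output uses only the $s_L=\Ot(K(1+\tau/\eps^2))$ sampled rows. By \eqref{eq:weight}, $\wt(g_\ell)\le4\zeta\sqrt{K/\delta}$, so Proposition~\ref{prop:solve} gives $\wt(x)=\Ot(\sqrt K\zeta)$. Since $\|x\|\ge\|x^*\|/2$, we have $\wt(x)^2/\|x\|^2=\Ot(K(1+\tau))$. Lemma~\ref{lem:tree} now gives the bound on $\mathcal T(x)$.\qed

\subsection{Sampling to high precision: Proof of Theorem~\ref{thm:sample}}\label{sec:precision}

Here $\lambda=0$, $b=Ax^*$, and $K=\|A\|_\fr^2$. It suffices to achieve error $\Oh(\eps)$ for all sufficiently small $\eps$. Put $\delta=\eps^2$ and $s=\lceil CK\log(2K/\delta)\rceil$.

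Draw a sketch $B=SA$ with $s$ rows, and set $\beta=Sb=Bx^*$. Draw an $s$-row sampler for $B^\dagger$, and then $P$ from Lemma~\ref{lem:cd} with $\gamma=0.01$. Except with probability $3\delta$, the sketch is good, \eqref{eq:spectral} holds, and $P$ meets its guarantee. Fix such an outcome until the last paragraph of the proof.

Let $\Pi$ be the orthogonal projector onto $\cR$, and let $\Phi=\frac12B^\dagger PB=\Pi\Phi\Pi$. On $\cR$, the spectrum of $B^\dagger(G+I)^{-1}B$ lies in $[\frac13,1]$. So the spectrum of $\frac12B^\dagger M^{-1}B$ lies in $[\frac19,1]$ there, and $\|M^{-1/2}B\|^2\le2$. Thus $\Phi$ is within $0.01$ of $\frac12B^\dagger M^{-1}B$, and
\[
\|\Pi-\Phi\|\le0.9,\qquad\|\Phi\|,\ \|P\|,\ \|PB\|\le2.
\]
We can compute $\nu^2:=\frac12\re(\beta^\dagger P\beta)=\re\big((x^*)^\dagger\Phi x^*\big)=\Theta(\|x^*\|^2)$. Since $\Pi\preceq2B^\dagger B$, we also have
\begin{equation}\label{eq:leverage}
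\|\Pi e_j\|^2\le2Kq_j\qquad\text{for all }j.
\end{equation}
Let $T=\lceil\log_{10/9}(1/\eps)\rceil$ and $\bar x=x^*-(I-\Phi)^Tx^*\in\cR$. Then $\|\bar x-x^*\|\le\eps\|x^*\|$. By Cauchy--Schwarz, $\cD_{\bar x}$ is within $2\eps$ of $\cD_{x^*}$, so it is enough to sample from $\cD_{\bar x}$.

\begin{lemma}\label{lem:unbiased}
For $\eta\in(0,1]$, in expected time $\Ot(K^2/\eta^2)$ we can draw an $s$-sparse description of a vector $X$ with $\E X=\bar x$ and $\E\wt(X)^2=\Ot(K\nu^2)$, such that for every $j$,
\[
\E|X_j-\bar x_j|^2\le\eta^2\nu^2q_j,\qquad\Pr\big[|X_j-\bar x_j|>\eta\nu\sqrt{q_j}\big]\le\delta.
\]
\end{lemma}

\begin{proof}
Let $c=\lceil CK\log(2T/\delta)/\eta^2\rceil$. We first define a sparse estimate $\tilde y$ of a vector $y=B^\dagger u$. If the description has weight zero, take $\tilde y=0$. Otherwise, run $c'=\lceil cZ/\nu^2\rceil$ trials of Lemma~\ref{lem:tree} on $y$, and also draw $c$ indices from $q$. The expected number of occurrences of an index $k$ is
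\[
\Lambda_k=\frac{c'|y_k|^2}{Z}+cq_k\ge c\Big(\frac{|y_k|^2}{\nu^2}+q_k\Big)\ge\frac{2c|y_k|\sqrt{q_k}}{\nu}.
\]
Let $\tilde y$ be the sum of $y_ke_k/\Lambda_k$ over all indices obtained, with multiplicity. Then $\E\tilde y=y$. For any matrix $\Psi$, independence gives
\begin{equation}\label{eq:variance}
\E\|\Psi(\tilde y-y)\|^2\le\sum_{k:\,y_k\ne0}\|\Psi e_k\|^2\frac{|y_k|^2}{\Lambda_k}\le\frac{\nu^2}{c}\|\Psi\|_\fr^2.
\end{equation}
Suppose $\Psi=\Pi\Psi\Pi$. By \eqref{eq:leverage} and \eqref{eq:variance}, applied to the $j$th row of $\Psi$, the variance of $(\Psi\tilde y)_j$ is at most $2K\|\Psi\|^2\nu^2q_j/c$. Moreover $|\Psi_{jk}|\le2K\|\Psi\|\sqrt{q_jq_k}$, so each independent summand of $(\Psi\tilde y)_j$ has modulus at most $K\|\Psi\|\nu\sqrt{q_j}/c$. Neither bound depends on $y$. By Bernstein's inequality for the real and imaginary parts,
\begin{equation}\label{eq:bernstein}
|(\Psi(\tilde y-y))_j|\le\|\Psi\|\,\eta\nu\sqrt{q_j}/20
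\end{equation}
with probability at least $1-\delta/T$. The same bound holds in root mean square.

Now set $x^{(0)}=0$ and $x^{(t+1)}=x^{(t)}+\frac12B^\dagger P(\beta-B\tilde x^{(t)})$, with a fresh estimate at every step. Return $X=x^{(T)}$. Since $\beta=Bx^*$,
\[
x^{(t)}=x^*-(I-\Phi)^tx^*-\sum_{i<t}(I-\Phi)^{t-1-i}\Phi\,(\tilde x^{(i)}-x^{(i)}).
\]
Each term of the sum has mean zero, so $\E X=\bar x$. The matrices $\Psi=(I-\Phi)^{i}\Phi$ satisfy $\Psi=\Pi\Psi\Pi$, and their norms sum to at most $20$. Apply \eqref{eq:bernstein} to each term, conditionally on the earlier steps. A union bound gives the tail bound, and Minkowski's inequality gives the variance bound. The variance bound holds for every $x^{(t)}$, and summing it over $j$ shows that $\E\|x^{(t)}\|^2=\Oh(\nu^2)$.

For the cost, write $x^{(t)}=B^\dagger u^{(t)}$ with $u^{(t+1)}-u^{(t)}=\frac12PB(x^*-\tilde x^{(t)})$. By \eqref{eq:variance}, $\|PB\|\le2$, and $\|PB\|_\fr^2\le4K$, this increment has mean square $\Oh(\nu^2)$. So $\E\wt(x^{(t)})^2=\Oh(KT^2\nu^2)$ by \eqref{eq:weight}, and the same bound holds for $\E Z$. Given $x^{(t)}$, the trials of step $t$ take expected time
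\[
\Oh\big((1+cZ/\nu^2)\log(2s)+s+cs\|x^{(t)}\|^2/\nu^2\big),
\]
whose mean is $\Ot(cK)$. The step obtains $\Oh(c)$ indices in expectation, and each costs $\Oh(s)$ to process. Applying $P$ costs $\Ot(K^2)$.
\end{proof}

Next we turn such estimates into a coin.

\begin{lemma}\label{lem:coin}
Let $y\in\C$. Suppose that for each $\eta\in(0,1]$ we can draw, in expected time $t_0/\eta^2$, independent estimates $Y$ \emph{of accuracy $\eta$}, meaning
\[
\E Y=y,\qquad\E|Y-y|^2\le\eta^2,\qquad\Pr[|Y-y|>\eta]\le\eps^2.
\]
Then in expected time $\Oh(t_0\log(1/\eps))$ we can toss a coin whose probability of heads is $\frac3{32}|y|^2\pm\Oh(\eps)$ whenever $|y|\le2$.
\end{lemma}

\begin{proof}
Let $L=\lceil\log_4(1/\eps)\rceil$. Consider independent estimates $Y_0,\dots,Y_L$, where $Y_\ell$ has accuracy $2^{-\ell}/4$. Let $J$ be the first $\ell$ with $|Y_\ell|\ge2^{-\ell}$, or $\infty$ if there is none.

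Choose $\ell\in\{0,\dots,L\}$ with probability $\frac34\,4^{-\ell}$, and output tails with the remaining probability. Draw only $Y_0,\dots,Y_\ell$, and output tails unless $J=\ell$. If $J=\ell$, draw two more estimates $Y',Y''$ of accuracy $2^{-\ell}/4$ and put
\[
U_\ell=4^\ell\re(Y'\overline{Y''})/8,\qquad\text{so that }\E U_\ell=4^\ell|y|^2/8.
\]
Output heads with probability $[U_\ell]$, the point of $[0,1]$ nearest to $U_\ell$. Level $\ell$ costs $\Oh(4^\ell t_0)$, which gives the expected time. The probability of heads is $\sum_{\ell\le L}\frac34\,4^{-\ell}\Pr[J=\ell]\,\E[U_\ell]$.

Call $\ell\le L$ \emph{matched} if $\frac34\le2^\ell|y|\le\frac52$. For matched $\ell$, except with probability $2\eps^2$, both $Y'$ and $Y''$ are within $2^{-\ell}/4\le|y|/3$ of $y$. In that case the angle between them is acute and their moduli are at most $\frac{11}4\,2^{-\ell}$, so $U_\ell\in[0,1]$. Since $\E U_\ell^2=\Oh(1)$, Cauchy--Schwarz shows that clipping changes the mean of $U_\ell$ by $\Oh(\eps)$.

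With probability $1-\Oh(\eps)$, all of $Y_0,\dots,Y_L$ are within their accuracies. Then, as $|y|\le2$, either $J$ is matched, or $J=\infty$ and $|y|\le\frac54\,2^{-L}$. The probability of heads is therefore $\frac3{32}|y|^2\Pr[J\text{ is matched}]\pm\Oh(\eps)$. Finally, either $|y|^2=\Oh(\eps)$ or $\Pr[J\text{ is matched}]=1-\Oh(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Repeat the following round independently until it outputs an index.
\begin{enumerate}
\item Draw $X$ from Lemma~\ref{lem:unbiased} with $\eta=1$. Let $\mu_j=|X_j|^2+\nu^2q_j$ and $\mu=\sum_j\mu_j\ge\nu^2$.
\item Draw $j$ with probability $\mu_j/\mu$. To do so, run a trial on $X$ with probability $Z/(Z+\nu^2)$ and otherwise draw from $q$, repeating until an index appears. (Take $Z=0$ if $\wt(X)=0$.) This takes $\Ot(K)$ expected time.
\item Toss the coin of Lemma~\ref{lem:coin} for $y=\bar x_j/\sqrt{\mu_j}$, and output $j$ on heads. For the estimates use $X'_j/\sqrt{\mu_j}$, with fresh draws $X'$ from Lemma~\ref{lem:unbiased}. They have the required accuracy because $\mu_j\ge\nu^2q_j$.
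\end{enumerate}
A round takes $\Ot(K^2)$ expected time. Let $h_j$ be the probability of heads given $X$ and $j$. The round outputs $j$ with probability $\pi_j=\E[\mu_jh_j/\mu]$.

If $|\bar x_j|^2\le4\mu_j$, then $|\mu_jh_j-\frac3{32}|\bar x_j|^2|=\Oh(\eps\mu_j)$. Otherwise this difference is at most $|\bar x_j|^2$. The second case forces $|X_j-\bar x_j|>\nu\sqrt{q_j}$, so it has probability at most $\delta$. With $a=\frac3{32}\E[1/\mu]$, we obtain
\[
\sum_j\big|\pi_j-a|\bar x_j|^2\big|\le\Oh(\eps)+\delta\|\bar x\|^2/\nu^2=\Oh(\eps).
\]
Since $\E\mu=\Oh(\nu^2)$, Jensen's inequality gives $a\|\bar x\|^2=\Omega(1)$. So a round outputs an index with probability $\Omega(1)$, and the final distribution is within $\Oh(\eps)$ of $\cD_{\bar x}$. By Wald's identity, the total expected time is at most a known bound $t_1=\Oh(K^2\operatorname{polylog}(K/\eps))$.

To remove the conditioning on $B$ and $P$, stop with an arbitrary index after $t_1/\eps$ steps, or at once if $\nu^2\le0$. By Markov's inequality the error grows by at most $\eps+3\delta$. The expected time is at most $t_1+3\delta t_1/\eps=\Oh(t_1)$.
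\end{proof}

\subsection{Lower bounds: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\paragraph{The instances.}
Let $d$ be the largest power of two that is at most $K/32$, and let $F$ be the symmetric orthogonal Walsh--Hadamard matrix of order $d$. Put $a=1$ if $\tau\le4$ and $a=2/\sqrt\tau$ otherwise. Put $\gamma=400\eps a/\sqrt d$ and $\eps_0=1/40000$, so that $\gamma\sqrt d\le a/100$.

Draw $h\in\{\pm1\}^d$ uniformly. Given $h$, let $X\in\{\pm N^{-1/2}\}^{N\times d}$ have independent entries with $\E[\sqrt NX_{ij}]=\gamma h_j$. Let $u\in\mathbb R^N$ have all entries equal to $N^{-1/2}$. As $N\to\infty$, in probability,
\begin{equation}\label{eq:limits}
X^\top u\to\gamma h,\qquad X^\top X\to(1-\gamma^2)I+\gamma^2hh^\top.
\end{equation}

If $\tau\le4$, take
\begin{equation}\label{eq:consistent}
A=\begin{pmatrix}u^\top&0\\X^\top&F\end{pmatrix},\qquad b=e_1.
\end{equation}
The limit of $AA^\top$ is within $0.02$ of $\operatorname{diag}(1,2I)$. So $A$ has full row rank with probability tending to one, and the system is then consistent. Substituting \eqref{eq:limits} shows that $(AA^\top)^{-1}e_1\to(1+\alpha\gamma d,\,-\alpha h)$, where $\alpha=\gamma/(2-\gamma^2)$. Hence $\|x^*\|^2\to1+\alpha\gamma d$, and the last $d$ entries of $x^*$ tend to $-\alpha Fh$.

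If $\tau>4$, take
\[
A=\begin{pmatrix}1&0&0\\0&X&0\\0&I&F\end{pmatrix},\qquad b=\begin{pmatrix}a\\u\\0\end{pmatrix}.
\]
The limit of $A^\top A$ is within $0.02$ of a matrix with eigenvalues $1$ and $(3\pm\sqrt5)/2$. The solution is $x^*=(a,X^+u,-FX^+u)$, and $X^+u\to\alpha h$, where now $\alpha=\gamma/(1-\gamma^2+\gamma^2d)$. The residual has norm at most $1$, and $\|x^*\|\ge a$. With $\sigma=\frac12$, the relative residual is therefore at most $4/a^2=\tau$.

In both cases $\gamma/2\le\alpha\le\gamma$ and $\|A\|_\fr^2\le4d\le K/8$. Fix $N$ so large that, with probability at least $0.99$, the matrix $A$ has full rank and singular values in $[\frac12,2]$, we have $\|x^*\|\le2a$, and the last $d$ entries of $x^*$ form a vector within $\alpha\sqrt d/100$ of $-\alpha Fh$. By Hoeffding's inequality, $N$ polynomial in $d/\gamma$ suffices. On this event the instance is admissible with $\sigma=\frac12$. To prescribe $\kappa$, prepend a $1\times1$ diagonal block of size at most $\sqrt{K/8}$, with right-hand side zero.

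\paragraph{What the algorithm must learn.}
The magnitudes of all entries of $A$ and $b$ are fixed. So norms and samples reveal nothing about $X$, and an entry query reveals at most one sign. The last $d$ columns of $A$ are fixed too, so a description of $x$ gives its last $d$ entries without further queries. In either case of the theorem, each of these entries is computed with at most $q$ queries. (On inadmissible inputs, stop the algorithm after $q$ queries.)

Let $y=Fh$, and let $\hat y$ be the real part of the last $d$ entries of $-x/\alpha$. We have $2a\eps\le\alpha\sqrt d/100$. So, with probability at least $0.89$, $\|\hat y-y\|\le\sqrt d/50$, and hence $\|\hat y-y\|_1\le d/50$. Always $\|y\|_1\le d$. Since $\E y_k^2=1$ and $\E y_k^4\le3$, H\"older's inequality gives $\E|y_k|\ge1/\sqrt3$. Using $\sgn(\hat y_k)y_k\ge|y_k|-2\min\{|y_k|,|\hat y_k-y_k|\}$, we get
\[
\sum_k\E[\sgn(\hat y_k)y_k]\ge\Big(\frac1{\sqrt3}-\frac2{50}-2\cdot0.11\Big)d\ge0.3\,d.
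\]
Fix $k$ with $\E[\sgn(\hat y_k)y_k]\ge0.3$. Let $\mathcal F$ record the random choices and query answers of the run that computes $\hat y_k$. By Cauchy--Schwarz, $\E\big[\E[y_k\mid\mathcal F]^2\big]\ge0.09$.

\paragraph{What $q$ queries can reveal.}
The likelihood of a transcript factors over the columns of $X$, so the $h_j$ remain independent given $\mathcal F$. Write $\mu_j$ for their posterior means. Then
\[
\E\big[\E[y_k\mid\mathcal F]^2\big]=1-\E\operatorname{Var}(y_k\mid\mathcal F)=\frac1d\sum_j\E\mu_j^2.
\]
Each $\mu_j$ evolves as a martingale starting at zero. A new entry of column $j$ has sign $\omega$ with probability $(1+\omega\gamma\mu_j)/2$, and it changes $\mu_j$ by $\omega\gamma(1-\mu_j^2)/(1+\omega\gamma\mu_j)$. The mean square of this change is
\[
\frac{\gamma^2(1-\mu_j^2)^2}{1-\gamma^2\mu_j^2}\le\gamma^2.
\]
The other posterior means do not move. So $\sum_j\E\mu_j^2\le q\gamma^2$, and
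\[
q\ge\frac{0.09\,d}{\gamma^2}=\Omega\Big(\frac{d^2}{a^2\eps^2}\Big)=\Omega\Big(\frac{K^2(1+\tau)}{\eps^2}\Big).
\]
This proves Theorem~\ref{thm:lower}.\qed

\medskip
We finish by showing that both restrictions in Theorem~\ref{thm:sample} are needed.

\begin{proposition}\label{prop:necessary}
Let $\eps$ be sufficiently small. Given $\SQ(A)$ and $\Q(b)$, with $\lambda=0$ and $K=\Oh(1)$, sampling from $\cD_{x^*}$ to total variation error $\eps$ requires
\begin{enumerate}
\item[(a)] $\Omega\big(\frac1{\eps\log(1/\eps)}\big)$ queries in the worst case, even for consistent problems;
\item[(b)] $\Omega(1/\eps)$ queries in expectation when $\tau=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use \eqref{eq:consistent} with $d=1$ and $h=1$, and with bias either $0$ or $\gamma=\sqrt{80\eps}$. As $N\to\infty$, the mass of the last index under $\cD_{x^*}$ tends to $0$ in the first case. In the second case it tends to a value at least $\gamma^2/8=10\eps$. So the algorithm outputs this index with probabilities $p_0\le\eps+o(1)$ and $p_\gamma\ge9\eps-o(1)$, respectively.

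We may assume that it reads exactly $q$ distinct signs $\omega_t$. The likelihood ratio is $\prod_t(1+\gamma\omega_t)\le\exp(\gamma\sum_t\omega_t)$. If $q\gamma^2\le1/(8\ln(1/\eps))$, Hoeffding's inequality shows that under bias $\gamma$ the ratio exceeds $e$ with probability at most $\eps$. Then $p_\gamma\le ep_0+\eps$, a contradiction.

(b) Let $N=\lfloor(12\eps)^{-2}\rfloor$ and $A=\big(\begin{smallmatrix}1&0\\0&u\end{smallmatrix}\big)$. The right-hand sides $(1,u)$ and $(1,u+e_i)$ are admissible, with solutions $(1,1)$ and $(1,1+N^{-1/2})$. The two target distributions are at distance at least $N^{-1/2}/4\ge3\eps$. So, on the first input, the algorithm must read the entry where the inputs differ with probability at least $\eps$. Summing over $i$ gives $N\eps=\Omega(1/\eps)$ expected queries.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bt} A.~Bakshi and E.~Tang. An improved classical singular value transformation for quantum machine learning. SODA 2024. arXiv:2303.01492.
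\bibitem{chko} S.~Chakrabarti, D.~Herman, J.~L.~Kim, and G.~Ozgul. The quartic gap between quantum and dequantized algorithms for linear algebra is tight. arXiv:2610.42069, 2026.
\bibitem{cgj} S.~Chakraborty, A.~Gily\'en, and S.~Jeffery. The power of block-encoded matrix powers: improved regression techniques via faster Hamiltonian simulation. ICALP 2019.
\bibitem{chen} T.~Chen, J.~L.~Kim, A.~Ray, S.~Chakrabarti, D.~Herman, and N.~Kumar. A simple analysis of a quantum-inspired algorithm for solving low-rank linear systems. arXiv:2508.13108, 2025.
\bibitem{cchlw} N.~Chepurko, K.~L.~Clarkson, L.~Horesh, H.~Lin, and D.~P.~Woodruff. Quantum-inspired algorithms from randomized numerical linear algebra. ICML 2022. arXiv:2011.04125.
\bibitem{chia} N.-H.~Chia, A.~Gily\'en, T.~Li, H.-H.~Lin, E.~Tang, and C.~Wang. Sampling-based sublinear low-rank matrix arithmetic framework for dequantizing quantum machine learning. J.~ACM 69(5), 2022. arXiv:1910.06151.
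\bibitem{cf} J.~A.~Christen and C.~Fox. Markov chain Monte Carlo using an approximation. J.~Comput.\ Graph.\ Statist.\ 14(4), 2005.
\bibitem{clmmps} M.~B.~Cohen, Y.~T.~Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford. Uniform sampling for matrix approximation. ITCS 2015.
\bibitem{fkv} A.~Frieze, R.~Kannan, and S.~Vempala. Fast Monte-Carlo algorithms for finding low-rank approximations. J.~ACM 51(6), 2004.
\bibitem{giles} M.~B.~Giles. Multilevel Monte Carlo path simulation. Oper.\ Res.\ 56(3), 2008.
\bibitem{gst} A.~Gily\'en, Z.~Song, and E.~Tang. An improved quantum-inspired algorithm for linear regression. Quantum 6, 754, 2022. arXiv:2009.07268.
\bibitem{hgn} I.-B.~Haas, M.~B.~Giles, and Y.~Nakatsukasa. A multilevel sketch-and-solve method for overdetermined least squares problems. arXiv:2605.25809, 2026.
\bibitem{hhl} A.~W.~Harrow, A.~Hassidim, and S.~Lloyd. Quantum algorithm for linear systems of equations. Phys.\ Rev.\ Lett.\ 103, 150502, 2009.
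\bibitem{ko} M.~S.~Keane and G.~L.~O'Brien. A Bernoulli factory. ACM Trans.\ Model.\ Comput.\ Simul.\ 4(2), 1994.
\bibitem{ll} D.~Leventhal and A.~S.~Lewis. Randomized methods for linear constraints: convergence rates and conditioning. Math.\ Oper.\ Res.\ 35(3), 2010.
\bibitem{ms} N.~S.~Mande and C.~Shao. Lower bounds for quantum-inspired classical algorithms via communication complexity. Quantum, 2025. arXiv:2402.15686.
\bibitem{rg} C.-H.~Rhee and P.~W.~Glynn. Unbiased estimation with square root convergence for SDE models. Oper.\ Res.\ 63(5), 2015.
\bibitem{sm} C.~Shao and A.~Montanaro. Faster quantum-inspired algorithms for solving linear systems. ACM Trans.\ Quantum Comput.\ 3(4), 2022. Revised in 2023 as arXiv:2103.10309v2.
\bibitem{tang} E.~Tang. A quantum-inspired classical algorithm for recommendation systems. STOC 2019.
\bibitem{tropp} J.~A.~Tropp. An introduction to matrix concentration inequalities. Found.\ Trends Mach.\ Learn.\ 8(1--2), 2015.
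\bibitem{vg} E.~Veach and L.~J.~Guibas. Optimally combining sampling techniques for Monte Carlo rendering. SIGGRAPH 1995.
\bibitem{zl} Q.~Zuo and T.~Li. Fast and practical quantum-inspired classical algorithms for solving linear systems. arXiv:2307.06627, 2023.
\end{thebibliography}

\appendix
\section{Sketching and coordinate descent bounds}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
(a) We have $\E\|Sy\|^2=\sum_{i:\,p_i>0}|y_i|^2$. The vector $N^\dagger S^\dagger Sy$ is the average of $s$ independent copies of $(N_{i,*})^\dagger y_i/p_i$. Each copy has mean $N^\dagger y$ and second moment at most $\|N\|_\fr^2\|y\|^2$.

(b) We use the matrix Bernstein inequality with intrinsic dimension \cite[Theorem~7.7.1]{tropp}. It concerns independent, centered, Hermitian matrices $X_i$ with $\|X_i\|\le\ell$ and $\sum_i\E X_i^2\preceq V$. For $t\ge\|V\|^{1/2}+\ell/3$, it states that
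\[
\Pr\Big[\lambda_{\max}\Big(\sum_iX_i\Big)\ge t\Big]\le\frac{4\tr V}{\|V\|}\exp\Big(\frac{-t^2/2}{\|V\|+\ell t/3}\Big).
\]
Work on the given subspace, which is invariant under $H$. Let $y_1,\dots,y_s$ be the sampled vectors $H^{-1/2}(N_{i,*})^\dagger/\sqrt{p_i}$. Then $\|y_i\|^2\le K$, and $\Sigma:=\E y_iy_i^\dagger=H^{-1/2}N^\dagger NH^{-1/2}$ satisfies $\Sigma\preceq I$ and $\tr\Sigma\le K$.

Take $X_i=\pm(y_iy_i^\dagger-\Sigma)/s$, $\ell=K/s$, and $V=\frac Ks(\Sigma+ww^\dagger)$ for any unit vector $w$. Then $K/s\le\|V\|\le2K/s$ and $\tr V/\|V\|\le K+1$. With $t=\frac12$, we get $\|\frac1s\sum_iy_iy_i^\dagger-\Sigma\|\le\frac12$, except with probability $8(K+1)e^{-s/(18K)}\le\delta$. Conjugating by $H^{1/2}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cd}]
We use the randomized coordinate descent of Leventhal and Lewis \cite{ll}, with its random choices fixed in advance. Draw $k=\lceil2s\ln(s/(\gamma^2\delta))\rceil$ independent indices $i$, with probabilities $M_{ii}/\tr M$. Define $Ph$ by starting from $w=0$ and performing, for each index in turn,
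\[
w\gets w+\frac{(h-Mw)_i}{M_{ii}}\,e_i.
\]
The result is linear in $h$. Each update costs $\Oh(c)$ if we maintain $W^\dagger w$.

An update multiplies $M^{1/2}(w-M^{-1}h)$ by the projector $I-a_ia_i^\dagger$, where $a_i=M^{1/2}e_i/\sqrt{M_{ii}}$. So $I-M^{1/2}PM^{1/2}$ is the product of these $k$ projectors. Since $\E a_ia_i^\dagger=M/\tr M\succeq I/(2s)$, the expected squared Frobenius norm of the product is at most $s(1-\frac1{2s})^k\le\gamma^2\delta$. Markov's inequality completes the proof.
\end{proof}

\end{document}
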